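\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\uni}{uni}
\DeclareMathOperator{\multi}{multi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Higher Order Alexander-type Invariants of Arbitrary Plane Curves}
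\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the higher order degrees $\delta_n$ of an arbitrary affine plane curve in terms of the pencils on its complement, with no assumption on the singularities, on how the components meet, or on the line at infinity. It follows that the sharp bound $\delta_n\leq m(m-2)$ holds for every curve of degree $m\geq2$ that is not of affine pencil type, and that a curve of affine pencil type only has the values $\infty$ and $0$. The sequence $(\delta_n)$, starting at $n=1$ for irreducible curves, is constant until it drops to zero. We show that the drop can occur at any prescribed level.
\end{abstract}

\maketitle

\section{Introduction}

Since Zariski (\cite{Zariski}), the fundamental group of the complement has been a basic tool for telling plane curves apart. The group is hard to compute, and much of what is known about it comes from its Alexander invariants, which Libgober (\cite{Libgober}) adapted from knot theory. Cochran (\cite{Cochran}) and Harvey (\cite{Harvey}) later refined the Alexander polynomial of knots and $3$-manifolds by replacing abelian covers with solvable ones.

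The corresponding invariants of a reduced curve $C=\{f=0\}\subset\CC^2$ were introduced by Leidy and Maxim in \cite{LM}. They are the \emph{higher order degrees} $\delta_n(C)\in\{0,1,\ldots,\infty\}$, $n\geq 0$, defined from the rational derived series $G_r^{(n)}$ of $G=\pi_1(\CC^2\setminus C)$ and the linking number homomorphism $\psi:G\to\ZZ$. They are also $L^2$-Betti numbers (\cite{FLM}). The number $\delta_0(C)$ is the degree of the multivariable Alexander polynomial (\cite{LM,EM}), but for $n\geq 1$ exact values were available only for special families. The known finiteness results are collected below.

\begin{theorem}\label{thmKnown}
Let $C\subset\CC^2$ have degree $m\geq 2$. If $C$ is irreducible, every $\delta_n(C)$ is finite \cite{LM}. The bound $\delta_n(C)\leq m(m-2)$ holds for all $n$ in the following cases:
\begin{enumerate}
\item $C$ is in general position at infinity \cite[Corollary 4.8]{LM}.
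\item $C$ is an essential line arrangement \cite[Theorem 2]{EM}. Concurrent lines give equality.
\item The line at infinity is transversal or simply tangent to $\overline C$ at each common point, and either $m=2$ or one of these points is transversal \cite[Theorem 4]{EM}.
\end{enumerate}
\end{theorem}

The strongest vanishing result we know of is due to Cogolludo-Agust\'in and Elduque. They say that $C$ is of \emph{affine pencil type} if it has $s\geq2$ irreducible components and each of them is a fiber of one fixed polynomial, and they prove that this is equivalent to $\delta_0(C)=\infty$ (\cite[Lemma 4.4]{CE}). Their main theorem is the following.

\begin{theorem}[\cite{CE}, Theorem 1.3]\label{thmCE}
Let $C=C'\cup C''$, where $C'$ and $C''$ meet in $\deg C'\cdot\deg C''$ distinct points of $\CC^2$. Then $\delta_n(C)$ is finite. It is non-zero exactly when, up to exchanging the two curves, $C'$ is irreducible, $\delta_n(C'')=\infty$, and either $n=0$ or $\delta_0(C')=0$.
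\end{theorem}

The hypothesis forces $G$ to be a direct product. In this paper we remove it, and we compute the degrees instead of only deciding whether they vanish.

A \emph{pencil} on $U=\CC^2\setminus C$ is a surjective morphism $p:U\to\Sigma_p$ onto a smooth curve, with connected generic fiber. Let $N_p\subset G$ be the image of the fundamental group of a generic fiber. We attach two numbers to $p$ (see Section~\ref{secPencils}).
\begin{itemize}
\item The \emph{weight} is $w(p)=\max\{0,-\chi(\widetilde\Sigma_p)\}$, where $\widetilde\Sigma_p\to\Sigma_p$ is the cyclic branched cover with group $\ZZ/\psi(N_p)$ induced by $\psi$. This group is infinite only for the Stein factorization $p_f$ of $f$, whose weight is $\infty$ or $0$.
\item The \emph{depth} is $\ell(p)=\sup\{j\geq 0\mid N_p\cap\ker\psi\subset G_r^{(j)}\}$. It can be read from the monodromy of $p$ (Proposition~\ref{propDepth}).
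\end{itemize}

\begin{theorem}\label{thmMain}
Let $C\subset\CC^2$ be a reduced curve with $s$ irreducible components. Let $n\geq0$ if $s\geq2$, and $n\geq1$ if $s=1$. Then
$$
\delta_n(C)=\sum_{p\,:\ \ell(p)>n}w(p),
$$
where $p$ runs over the pencils on $\CC^2\setminus C$. Unless $s=2$ and $n=0$, at most one summand is non-zero.
\end{theorem}

The omitted case is classical: for irreducible $C$, $\delta_0(C)$ is the degree of the univariable Alexander polynomial $\Delta_C^{\uni}$. Theorem~\ref{thmMain} extends the bound of Theorem~\ref{thmKnown} to every curve for which it can hold, and it leaves little freedom to the sequence of degrees.

\begin{corollary}\label{corShape}
Let $C\subset\CC^2$ be a reduced curve of degree $m\geq2$.
\begin{enumerate}
\item If $C$ is not of affine pencil type, then $\delta_n(C)\leq m(m-2)$ for all $n\geq0$.
\item If $C$ is of affine pencil type, then $\delta_n(C)=\infty$ for $n<\ell(p_f)$, and $\delta_n(C)=0$ for $n\geq\ell(p_f)$.
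\item If $C$ is reducible, the sequence $(\delta_n(C))_{n\geq0}$ is either constant or of the form $(d,\ldots,d,0,0,\ldots)$. If $C$ is irreducible, the same holds for $(\delta_n(C))_{n\geq1}$.
\item If $n\geq1$ and $0<\delta_n(C)<\infty$, then $\delta_n(C)$ is $\deg\Delta^{\uni}_C-1$ or $\deg\Delta^{\uni}_C-2$.
\end{enumerate}
\end{corollary}

Each item restricts the pairs $(G,\psi)$ that come from plane curves. One might now expect the first few degrees to determine all the others. They do not: for reducible curves with finite degrees, every sequence allowed by (3) occurs.

\begin{theorem}\label{thmReal}
For every integer $d\geq1$ and every $k\in\{1,2,\ldots,\infty\}$ there is a reducible plane curve $C$ with $\delta_n(C)=d$ for $n<k$ and $\delta_n(C)=0$ for $n\geq k$.
\end{theorem}

At level $n=0$, the link with pencils is not new. Dimca, Papadima and Suciu (\cite{DPS}) studied multivariable Alexander polynomials through Arapura's theorem, Dimca (\cite{Dimca07}) computed the generic twisted Betti numbers along the components given by pencils, and Li and Liu (\cite{LL}) expressed $L^2$-type invariants of abelian covers through orbifold maps. Our passage to solvable covers rests on Lemma~\ref{lemDich}. That lemma is an analogue of the vanishing of the first $L^2$-Betti number of a group having an infinite, finitely generated normal subgroup of infinite index (\cite[Th\'eor\`eme 6.8]{Gaboriau}).

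Section 2 contains the definitions and the known facts that we need. Section 3 is devoted to the proof of Theorem~\ref{thmMain}. In Section 4 we deduce Corollary~\ref{corShape}, describe the depth by monodromy, and prove Theorem~\ref{thmReal}. There we also return to transversal unions and obtain the following sharp form of Theorem~\ref{thmCE}.

\begin{corollary}\label{corTrans}
Let $C=C'\cup C''$ be as in Theorem~\ref{thmCE}, where $C'$ and $C''=\{f''=0\}$ have $s'\leq s''$ irreducible components. Then $\delta_n(C)=s''-1$ if $s'=1$, $C''$ is of affine pencil type, $n<\ell(p_{f''})$, and either $n=0$ or $\delta_0(C')=0$. In all other cases $\delta_n(C)=0$. If $\Delta_C^{\multi}$ is not constant, it equals $(t-1)^{s''-1}$, where $t$ corresponds to a meridian of $C'$.
\end{corollary}

\section{Definitions of higher order degrees and pencils}

Throughout, $f\in\CC[x,y]$ is a reduced polynomial with $s\geq 1$ irreducible factors, $C=\{f=0\}$, $U=\CC^2\setminus C$ and $G=\pi_1(U)$. Thus $G^{\ab}\cong\ZZ^s$. The map $f:U\to\CC^*$ induces $\psi:G\twoheadrightarrow\ZZ$, and we put $H=\ker\psi$. The polynomial $\Delta_C^{\uni}$ is the order of the $\QQ[t^{\pm1}]$-module $H^{\ab}\otimes\QQ$, so its degree is $b_1(H)$ when this number is finite. Finite groups count as virtually cyclic.

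\subsection{Higher order degrees}

A group $\Gamma$ is \emph{poly-torsion-free-abelian} (PTFA) if it has a finite normal series with torsion-free abelian quotients. Subgroups of PTFA groups are PTFA. The ring $\ZZ\Gamma$ is an Ore domain, and its skew field of fractions $\cD(\Gamma)$ is flat over it (\cite{Cochran,Harvey}). The rank of a right $\ZZ\Gamma$-module $M$ is the dimension of $M\otimes_{\ZZ\Gamma}\cD(\Gamma)$. If $K$ is a normal subgroup of a group $A$ and $A/K$ is PTFA, we write
$$
\beta(A,K):=\rk_{\ZZ[A/K]}K^{\ab}=\dim_{\cD(A/K)}H_1(A;\cD(A/K)).
$$

\begin{definition}[\cite{Harvey,LM}]
Let $G_r^{(0)}=G$, and let $G_r^{(j+1)}$ be the kernel of $G_r^{(j)}\to (G_r^{(j)})^{\ab}\otimes\QQ$. Put $K_n=G_r^{(n+1)}$ and $\Gamma_n=G/K_n$, which is PTFA. The \emph{$n$-th order degree} of $C$ is
$$
\delta_n(C)=\beta(H,K_n).
$$
\end{definition}

Note that $K_n\subset K_0=[G,G]\subset H$. The equality $K_n=H$ holds exactly when $C$ is irreducible and either $n=0$ or $b_1(H)=0$. In that case $\delta_n(C)=b_1(H)$. The following properties of $\beta$ are standard (compare \cite[Section 3]{Cochran}).

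\begin{lemma}\label{lemBeta}
Let $A/K$ be PTFA.
\begin{enumerate}
\item If $K\subset A_1\subset A$, $[A:A_1]=\infty$ and $\beta(A,K)>0$, then $\beta(A_1,K)=\infty$.
\item If $T\subset K$ is normal in $A$, then $\beta(A,K)\geq\beta(A/T,K/T)$. Equality holds if $T$ is generated by elements of finite order.
\item Suppose that $A$ is finitely generated and $K\neq A$. Then $\beta(A,K)\leq b_1(A)-1$. Moreover, $\beta(A,K)\leq\beta(A,L)$ whenever $K\subset L\subsetneq A$, with $L$ normal and $A/L$ PTFA.
\item If $A=\pi_1(\Sigma)$ for a smooth connected complex curve $\Sigma$, and $K\neq A$, then $\beta(A,K)=-\chi(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $K^{\ab}$ contains a copy of $\ZZ[A/K]$, which has infinite rank over $\ZZ[A_1/K]$. For (2), use the exact sequence $T^{\ab}\to K^{\ab}\to(K/T)^{\ab}\to0$.

For (3), take a presentation of $A$ with $a<\infty$ generators, and let $\rho_L$ be the rank of its Fox matrix over $\ZZ[A/L]$. Then $\beta(A,L)=a-1-\rho_L$ for $L\neq A$, and $b_1(A)=a-\rho_A$. By a theorem of Strebel (\cite{Strebel}), a map of free modules over the group ring of a PTFA group is injective if the induced map of coinvariants is injective. Apply this to the group $L/K$. It shows that finitely many columns that are independent over $\ZZ[A/L]$ are independent over $\ZZ[A/K]$. Hence $\rho_K\geq\rho_L$, also for $L=A$.

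In (4), $H_0(\Sigma;\cD(A/K))=0$ because $K\neq A$, and $H_2(\Sigma;\cD(A/K))=0$ because the cover defined by $K$ is a connected non-compact surface.
\end{proof}

\subsection{Pencils}\label{secPencils}

Let $X$ be a smooth connected quasi-projective variety. Pencils $p:X\to\Sigma_p$ and the subgroups $N_p\subset\pi_1(X)$ are defined as in the introduction. Two pencils are identified if they differ by an isomorphism of the targets. For $b\in\Sigma_p$, let $m_b$ be the greatest common divisor of the multiplicities of the components of the fiber over $b$. Choose a Zariski open set $\Sigma_p^0\neq\emptyset$ over which $p$ is a locally trivial fibration with reduced fibers, and let $\gamma_b$ be a loop around $b$. The \emph{orbifold group} $Q_p$ is the quotient of $\pi_1(\Sigma_p^0)$ by the relations $\gamma_b^{m_b}=1$, $b\in\Sigma_p\setminus\Sigma_p^0$. The next lemma is well known; see \cite{CKO,CE2} for (1).

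\begin{lemma}\label{lemPencil}
\mbox{}
\begin{enumerate}
\item $N_p$ is a finitely generated normal subgroup, and $\pi_1(X)/N_p\cong Q_p$.
\item If $p\neq q$ are pencils, then $N_pN_q$ has finite index in $\pi_1(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a generic fiber of $p$ and $X^0=p^{-1}(\Sigma^0_p)$. The sequence $\pi_1(F)\to\pi_1(X^0)\to\pi_1(\Sigma_p^0)\to1$ is exact. The kernel of the surjection $\pi_1(X^0)\to\pi_1(X)$ is normally generated by meridians of the components of $X\setminus X^0$. A meridian of a component of multiplicity $a$ over $b$ maps to a conjugate of $\gamma_b^a$. This gives (1).

If $q$ is constant on the generic fiber of $p$, then $q$ factors birationally through $p$, and $p=q$. Otherwise $q:F\to\Sigma_q$ is a finite covering over a Zariski open subset of $\Sigma_q$. So the image of $N_p$ in $Q_q$ has finite index.
\end{proof}

Let $\mathcal V(X)$ be the variety of characters $\xi\in\Hom(\pi_1(X),\CC^*)$ with $H_1(X;\CC_\xi)\neq0$. We use the structure theorem for $\mathcal V(X)$ in the following form.

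\begin{theorem}[\cite{Arapura}; \cite{ACM}, Theorem 1]\label{thmArapura}
The isolated points of $\mathcal V(X)$ have finite order. For each positive-dimensional irreducible component of $\mathcal V(X)$, there is a pencil $p$ on $X$ such that all the characters in that component are trivial on $N_p$.
\end{theorem}

\begin{remark}\label{remSupp}
Let $\pi_1(X)\twoheadrightarrow B\cong\ZZ^r$ have kernel $L$. The module $M=L^{\ab}\otimes\CC=H_1(X;\CC B)$ is finitely generated over $\CC B$. For a character $\xi\neq1$ of $B$, the groups $\operatorname{Tor}^{\CC B}_*(\CC,\CC_\xi)$ vanish, so $H_1(X;\CC_\xi)\cong M\otimes_{\CC B}\CC_\xi$. Hence $\Supp M\setminus\{1\}\subset\mathcal V(X)$. Consequently, if $Z\subset\Supp M$ is irreducible of positive dimension, there is a pencil $p$ such that every character in $Z$ is trivial on $N_p$. The image of $N_p$ in $B$ then has rank at most $r-\dim Z$.
\end{remark}

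Now let $X=U$. By Bertini's theorem, $f=\varphi\circ g$, where $\varphi\in\CC[t]$ and $g\in\CC[x,y]$ has irreducible generic fiber. The polynomial $\varphi$ has $\kappa=\deg\varphi$ distinct roots, since $f$ is reduced. So $g$ defines a pencil
$$
p_f:U\to\CC\setminus\varphi^{-1}(0).
$$
It has no multiple fibers, because $g-c=h^a$ with $a\geq 2$ would make the generic fiber reducible. Hence $Q_{p_f}$ is the free group $\FF_\kappa$. We call $C$ \emph{composite} if $\kappa\geq2$. Affine pencil type means $s=\kappa\geq2$. If $C$ is not composite, then $H=N_{p_f}$, and in particular \emph{$H$ is finitely generated}.

For a pencil $p$ on $U$, put
$$
P_p=N_p\cap H,\qquad \psi(N_p)=e_p\ZZ,\quad e_p\geq0.
$$
We have $e_p=0$ exactly when $f$ is constant on the generic fiber of $p$, that is, when $p=p_f$. If $p\neq p_f$, then $\psi$ induces $Q_p\twoheadrightarrow\ZZ/e_p$, with kernel $H/P_p$. This map defines a connected cyclic branched cover $\widetilde\Sigma_p\to\Sigma_p$ of smooth curves, and $H/P_p$ is the group of an orbifold with underlying curve $\widetilde\Sigma_p$. If $o_b$ is the order of the image of $\gamma_b$ in $\ZZ/e_p$, then
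$$
-\chi(\widetilde\Sigma_p)=e_p\Big(-\chi(\Sigma_p)+\sum_{b\in\Sigma_p}\big(1-\tfrac1{o_b}\big)\Big).
$$

\begin{definition}
The \emph{weight} of a pencil $p\neq p_f$ is $w(p)=\max\{0,-\chi(\widetilde\Sigma_p)\}$. We set $w(p_f)=\infty$ if $C$ is composite, and $w(p_f)=0$ otherwise. The \emph{depth} of any pencil $p$ is $\ell(p)=\sup\{j\geq 0\mid P_p\subset G_r^{(j)}\}$.
\end{definition}

Thus $\ell(p)>n$ means $P_p\subset K_n$. In that case the image of $N_p$ in $\Gamma_n$ is cyclic.

\begin{example}
For the cuspidal cubic $y^2=x^3$, let $p=x^3/y^2:U\to\mathbb P^1\setminus\{1\}$. The generic fiber is $\CC^*$ and $e_p=6$, so $P_p=1$ and $\ell(p)=\infty$. Here $Q_p=\ZZ/2*\ZZ/3$ and $w(p)=6(-1+\frac12+\frac23)=1$. Theorem~\ref{thmMain} gives $\delta_n=1$ for $n\geq1$, in agreement with \cite{LM}.
\end{example}

\section{Computation of the higher order degrees}

The proof of Theorem~\ref{thmMain} takes five lemmas. The first two are purely algebraic and show that a single pencil can determine $\delta_n$. The third computes its contribution. The last two produce the pencil.

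For the first two lemmas we work in a general setting. Let $G$ be a finitely generated group and $\psi:G\twoheadrightarrow\ZZ$ an epimorphism with kernel $H$. Let $K\subset H$ be normal in $G$, with $\Gamma=G/K$ PTFA. Let $N$ be a finitely generated normal subgroup of $G$, and put $P=N\cap H$. Denote the images of $H$, $N$, $P$ in $\Gamma$ by $\bar\Gamma$, $\bar N$, $\bar P$. Note that $\bar P=\bar N\cap\bar\Gamma$.

Let $R\subset\cD(\Gamma)$ be the Ore localization of $\ZZ\Gamma$ at the non-zero elements of $\ZZ\bar\Gamma$. It is flat over $\ZZ\Gamma$ and contains $\cD(\bar\Gamma)$ (\cite{Harvey,LM}). We have
$$
\beta(H,K)=\dim_{\cD(\bar\Gamma)}\cA,\qquad\text{where }\ \cA=K^{\ab}\otimes_{\ZZ\Gamma}R=H_1(G;R).
$$
Let $\Bbbk=\cD(\bar P)\subset\cD(\bar\Gamma)$. For $j\in\ZZ$, put $R_N^j=\nu\Bbbk=\Bbbk\nu$ if some $\nu\in\bar N$ has $\psi(\nu)=j$, and put $R_N^j=0$ otherwise. This does not depend on the choice of $\nu$. The sum $R_N=\bigoplus_jR_N^j$ is a graded subring of $R$, and conjugation by $\Gamma$ preserves each $R_N^j$.

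\begin{lemma}\label{lemGrowth}
Suppose that $\Gamma/\bar N$ is not virtually cyclic. Let $W$ be a finitely generated $R_N$-submodule of a right $R$-module. If $W$ is stable under $\Gamma$, then $W=0$.
\end{lemma}

\begin{proof}
Suppose that $0\neq v\in W$. Let $g_1,\ldots,g_q\in\bar\Gamma$ lie in distinct cosets of $\bar P$, and let $c_1,\ldots,c_q\in\Bbbk$ be not all zero. Clearing denominators shows that $\sum g_ic_i$ is a non-zero element of $\cD(\bar\Gamma)$, hence a unit of $R$. Therefore
\begin{equation}\label{eqIndep}
vg_1,\ldots,vg_q\ \text{ are linearly independent over }\Bbbk.
\end{equation}
If $\psi(N)=0$, then $R_N=\Bbbk$ and $W$ has finite dimension. By~\eqref{eqIndep}, $\bar\Gamma/\bar N$ is finite. So $\Gamma/\bar N$ is virtually cyclic, a contradiction.

If $\psi(N)\neq0$, then $\bar\Gamma/\bar P$ has finite index in $\Gamma/\bar N$. So it is generated by the image of a finite symmetric set $S\subset\bar\Gamma$. Let $v_1,\ldots,v_a$ generate $W$ over $R_N$, and put
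$$
W_\rho=\sum_{i=1}^a\sum_{|j|\leq\rho}v_iR_N^j,\qquad\text{so that }\ \dim_\Bbbk W_\rho\leq a(2\rho+1).
$$
Choose $D$ such that $W_D$ contains $v$ and all $v_ig$ with $g\in S$. For $x\in R_N^j$ and $g\in S$ we have $v_ixg=(v_ig)(g^{-1}xg)$, with $g^{-1}xg\in R_N^j$. Hence $W_\rho\, g\subset W_{\rho+D}$. It follows that $vg\in W_{(\rho+1)D}$ for every word $g$ of length at most $\rho$ in $S$. By~\eqref{eqIndep}, the ball of radius $\rho$ in $\bar\Gamma/\bar P$ has at most $a(2(\rho+1)D+1)$ elements. A group of at most linear growth is virtually cyclic (\cite{WvdD}), and we again have a contradiction.
\end{proof}

\begin{lemma}\label{lemDich}
Suppose that $G/NK$ is not virtually cyclic. Then
$$
\beta(H,K)=\begin{cases}\beta(H/P,K/P)&\text{if }P\subset K,\\ 0&\text{if }P\not\subset K.\end{cases}
$$
\end{lemma}

\begin{proof}
Assume first that $P\subset K$. The group $N$ is finitely generated and $N/P$ is cyclic, so $P$ is the normal closure in $N$ of a finite set. The image $M$ of $P$ in $K^{\ab}$ is therefore a $\ZZ\Gamma$-submodule that is finitely generated over $\ZZ\bar N$. The $R_N$-span of $M\otimes1$ in $\cA$ is then finitely generated and stable under $\Gamma$. It is zero by Lemma~\ref{lemGrowth}. Since $K^{\ab}/M=(K/P)^{\ab}$, we get $\cA\cong(K/P)^{\ab}\otimes_{\ZZ\Gamma}R$, as claimed.

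Now assume that there is an element $u\in P\setminus K$. Let $I$ be the augmentation ideal of $\ZZ G$. Then $\cA$ is the kernel of the natural map $I\otimes_{\ZZ G}R\to R$. This map sends $(u-1)\otimes1$ to a unit, so
$$
I\otimes_{\ZZ G}R=\cA\oplus((u-1)\otimes1)R.
$$
Let $d(g)$ be the component of $(g-1)\otimes1$ in $\cA$. The elements $d(g)$, $g\in G$, generate $\cA$ over $R$, and
$$
d(gh)=d(g)h+d(h),\qquad d(u)=0.
$$
Let $W=\sum_{\nu\in N}d(\nu)R_N$. It is finitely generated over $R_N$, because $N$ is finitely generated. For $g\in G$, put $u'=g^{-1}ug\in P\setminus K$. Applying $d$ to $ug=gu'$ gives
$$
d(g)(1-u')=d(u').
$$
The image of $1-u'$ is a unit of $\Bbbk$, so $d(g)\in W$ for every $g\in G$. For $\nu\in N$ and $x\in R_N$ we then have
$$
d(\nu)xg=\big(d(\nu g)-d(g)\big)(g^{-1}xg)\in W.
$$
So $W$ is stable under $\Gamma$, and $W=0$ by Lemma~\ref{lemGrowth}. Thus $d=0$ and $\cA=0$.
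\end{proof}

We return to the group $G$ of a plane curve $C$.

\begin{lemma}\label{lemValue}
Suppose that $K_n\neq H$, and let $p$ be a pencil on $U$.
\begin{enumerate}
\item If $\ell(p)>n$, then $\beta(H/P_p,K_n/P_p)=w(p)$. In particular, $\delta_n(C)\geq w(p)$.
\item Suppose that $G/N_pK_n$ is not virtually cyclic. Then $\delta_n(C)=w(p)$ if $\ell(p)>n$, and $\delta_n(C)=0$ otherwise. Moreover, $\ell(q)\leq n$ for every pencil $q\neq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\neq p_f$. The kernel of $H/P_p\twoheadrightarrow\pi_1(\widetilde\Sigma_p)$ is generated by elements of finite order. It lies in $K_n/P_p$, because $H/K_n$ is torsion-free. By Lemma~\ref{lemBeta}(2) and (4), $\beta(H/P_p,K_n/P_p)=-\chi(\widetilde\Sigma_p)$. This number is a rank, so it is non-negative and equals $w(p)$.

Let $p=p_f$. Then $C$ is composite, since otherwise $P_p=H\not\subset K_n$. We have $G/P_p=\FF_\kappa$, so $\beta(G/P_p,K_n/P_p)=\kappa-1>0$. By Lemma~\ref{lemBeta}(1), $\beta(H/P_p,K_n/P_p)=\infty$. In both cases, the inequality for $\delta_n(C)$ follows from Lemma~\ref{lemBeta}(2).

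(2) The value of $\delta_n(C)$ is given by (1) and Lemma~\ref{lemDich}. Suppose that $q\neq p$ and $\ell(q)>n$. The image of $N_q$ in $G/N_pK_n$ is then cyclic, and it has finite index by Lemma~\ref{lemPencil}(2). This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lemExist}
Suppose that $C$ is not composite, $s\neq2$, $K_n\neq H$ and $\delta_n(C)>0$. Then there is a pencil $p$ on $U$ such that $G/N_pK_n$ is not virtually cyclic.
\end{lemma}

\begin{proof}
We first find a normal subgroup $L$ of $G$ with $K_n\subset L\subsetneq H$, and an integer $a\geq1$, such that $B=\psi^{-1}(a\ZZ)/L$ is free abelian of rank $r\geq3$. If $s\geq3$, take $L=K_0$ and $a=1$.

If $s=1$, then $n\geq1$ and $0<b_1(H)<\infty$. Choose a simple quotient $\QQ(\zeta)$ of the $\QQ[t^{\pm1}]$-module $H^{\ab}\otimes\QQ$, where $t$ acts as multiplication by $\zeta$. Let $L$ be the kernel of $H\to\QQ(\zeta)$. Then $L\supset K_1\supset K_n$, and $H/L$ is a lattice of rank $[\QQ(\zeta):\QQ]$. Since $G^{\ab}=\ZZ$, multiplication by $t-1$ is surjective on $H^{\ab}$, and hence on $H/L$. So $\zeta\neq\pm1$. By Remark~\ref{remSupp}, $\zeta$ defines a point of $\mathcal V(U)$, and this set is finite because $b_1(H)<\infty$. By Theorem~\ref{thmArapura}, $\zeta$ is a root of unity. Let $a\geq3$ be its order. Then $B\cong(H/L)\times\ZZ$ has rank at least $3$.

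Let $X\to U$ be the cyclic cover with $\pi_1(X)=\psi^{-1}(a\ZZ)$, and let $M=L^{\ab}\otimes\CC$. Since $H$ is finitely generated, Lemma~\ref{lemBeta}(3) gives $\beta(H,L)\geq\delta_n(C)>0$. So the annihilator of $M$ in $\CC B$ meets $\CC[H/L]$ trivially, and $\dim\Supp M\geq r-1$. By Remark~\ref{remSupp}, there is a pencil $q$ on $X$ such that the image of $N_q$ in $B$ has rank at most $1$.

Only one pencil has this property, by Lemma~\ref{lemPencil}(2) and the inequality $r\geq3$. Since $L$ is normal in $G$, the deck group $\ZZ/a$ preserves the property, so it fixes $q$. Hence $\ZZ/a$ acts on $\Sigma_q$, and $q$ descends to a pencil $p:U\to\Sigma_q/(\ZZ/a)$. A generic fiber of $q$ is a finite cover of a generic fiber of $p$, so $N_q$ has finite index in $N_p$. Therefore $G/N_pL$ is virtually abelian of rank at least $r-1\geq2$. It is a quotient of $G/N_pK_n$.
\end{proof}

\begin{lemma}\label{lemTwo}
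Suppose that $C$ is not composite and $s=2$. Then $\delta_0(C)=\sum_{\ell(p)>0}w(p)$. If $\ell(p)>0$ and $w(p)>0$, then $G/N_pK_1$ is not virtually cyclic.
\end{lemma}

\begin{proof}
Put $\Lambda=\CC\Gamma_0$, $\bar\Lambda=\CC[H/K_0]$ and $M=K_0^{\ab}\otimes\CC$, where $\Gamma_0\cong\ZZ^2$. By Lemma~\ref{lemBeta}(3), $\delta_0(C)=\rk_{\bar\Lambda}M$ is finite, so $M$ is a torsion $\Lambda$-module. A filtration of $M$ with quotients of the form $\Lambda/\fp$, $\fp$ prime, gives
\begin{equation}\label{eqLength}
\delta_0(C)=\sum_{\operatorname{ht}\fp=1}\operatorname{length}(M_\fp)\cdot\rk_{\bar\Lambda}(\Lambda/\fp).
\end{equation}
The same formula computes the $\bar\Lambda$-rank of any quotient of $M$.

Let $\ell(p)>0$. Then $p\neq p_f$, $P_p=N_p\cap K_0$, and the image of $N_p$ in $\Gamma_0$ is infinite cyclic. Let $z_p$ be a generator. The quotient $M^p=(K_0/P_p)^{\ab}\otimes\CC$ of $M$ is annihilated by $z_p-1$, because $[N_p,K_0]\subset P_p$. Its $\bar\Lambda$-rank is $w(p)$, by Lemma~\ref{lemValue}(1). As in the proof of Lemma~\ref{lemDich}, the kernel $E$ of $M\to M^p$ is finitely generated over $\CC[z_p^{\pm1}]$. So $E/(z_p-1)E$ is finite-dimensional. By Nakayama's lemma, $E_\fp=0$ for every height one prime $\fp$ containing $z_p-1$. These primes therefore contribute exactly $w(p)$ to~\eqref{eqLength}. For $p\neq q$, Lemma~\ref{lemPencil}(2) shows that no height one prime contains both $z_p-1$ and $z_q-1$.

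Conversely, let $\fp$ give a non-zero term of~\eqref{eqLength}. By Remark~\ref{remSupp}, there is a pencil $p$ such that the image of $N_p$ in $\Gamma_0$ is a cyclic group $\langle z\rangle$ with $z-1\in\fp$. If $p=p_f$, then $z$ generates $H/K_0$ and $\rk_{\bar\Lambda}(\Lambda/\fp)=0$, which is excluded. So $\psi(z)\neq0$. This gives $P_p\subset K_0$, that is, $\ell(p)>0$. The formula follows.

Finally, let $\ell(p)>0$ and $w(p)>0$. Then $(K_0/P_p)^{\ab}$ has positive rank over $\ZZ[H/K_0]$, so it has infinite rank as an abelian group. Modulo torsion, it is a quotient of $K_0/P_pK_1$. Since $K_0\cap N_pK_1=P_pK_1$, the latter group is a subgroup of $G/N_pK_1$. So $G/N_pK_1$ is not virtually cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $K_n=H$, then $s=1$ and $n\geq1$, so $\delta_n(C)=b_1(H)=0$. All the weights vanish as well, since $C$ is not composite and $b_1(\widetilde\Sigma_p)\leq b_1(H)$ for $p\neq p_f$.

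Assume that $K_n\neq H$. If $\delta_n(C)=0$, every summand is zero by Lemma~\ref{lemValue}(1). If $C$ is not composite and $(s,n)=(2,0)$, the statement is Lemma~\ref{lemTwo}. In the remaining cases $\delta_n(C)>0$, and by Lemma~\ref{lemValue}(2) it suffices to find a pencil $p$ such that $G/N_pK_n$ is not virtually cyclic.
\begin{itemize}
\item If $C$ is composite, take $p=p_f$. The group $G/N_pK_n$ maps onto $\FF_\kappa^{\ab}=\ZZ^\kappa$, and $\kappa\geq 2$.
\item If $C$ is not composite and $s\neq2$, use Lemma~\ref{lemExist}.
\item If $C$ is not composite, $s=2$ and $n\geq1$, then $\delta_0(C)\geq\delta_n(C)>0$ by Lemma~\ref{lemBeta}(3). Lemma~\ref{lemTwo} gives a pencil $p$ such that $G/N_pK_1$ is not virtually cyclic. This group is a quotient of $G/N_pK_n$.\qedhere
\end{itemize}
\end{proof}

\section{Consequences in terms of Alexander polynomials and monodromy}

We begin with the two corollaries stated in the introduction.

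\begin{proof}[Proof of Corollary~\ref{corShape}]
Let $C$ be composite. Lemma~\ref{lemValue}(2), applied to $p_f$, shows that $\delta_n(C)=\infty$ for $n<\ell(p_f)$ and that $\delta_n(C)=0$ otherwise. We have $\ell(p_f)>0$ exactly when the surjection $G^{\ab}=\ZZ^s\to\ZZ^\kappa$ is injective, that is, when $C$ is of affine pencil type. This proves all four statements for composite curves. From now on, $C$ is not composite.

(1) Let $F$ be a generic fiber of $f$. It has genus at most $(m-1)(m-2)/2$ and between $1$ and $m$ punctures, so $b_1(H)\leq b_1(F)\leq(m-1)^2$. If $K_n\neq H$, Lemma~\ref{lemBeta}(3) gives $\delta_n(C)\leq(m-1)^2-1=m(m-2)$. If $K_n=H$, then $\delta_n(C)=b_1(H)$, and the bound could only fail if $b_1(F)=(m-1)^2$. In that case the closure of $F$ is smooth and has $m$ distinct points at infinity. Then $C$ is in general position at infinity, and Theorem~\ref{thmKnown}(1) applies.

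(3) Let $n\geq1$ and $\delta_n(C)>0$. By Theorem~\ref{thmMain}, $\delta_n(C)=w(p)$ for a pencil $p$ with $\ell(p)>n$. The same theorem gives $\delta_j(C)=w(p)$ for $1\leq j\leq n$, and also for $j=0$ if $s\geq3$. Let $s=2$, and suppose that a pencil $q\neq p$ has $\ell(q)>0$ and $w(q)>0$. By Lemma~\ref{lemTwo}, $G/N_qK_1$ is not virtually cyclic. Then $\ell(p)\leq1$ by Lemma~\ref{lemValue}(2), which is false. So $\delta_0(C)=w(p)$ in this case too.

(4) With $p$ as in (3), we have $P_p\subset K_1$, and $K_1$ has trivial image in $H^{\ab}\otimes\QQ$. Hence $\deg\Delta_C^{\uni}=b_1(H)=b_1(H/P_p)=b_1(\widetilde\Sigma_p)$. Finally, $-\chi(\widetilde\Sigma_p)$ equals $b_1(\widetilde\Sigma_p)-2$ if $\Sigma_p$ is compact, and $b_1(\widetilde\Sigma_p)-1$ if it is not.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corTrans}]
Primes and double primes refer to $C'$ and $C''$. By the Oka--Sakamoto theorem (\cite{OS}), the inclusions induce $G\cong G'\times G''$. Thus $\psi=\psi'+\psi''$ and $K_n=K_n'\times K_n''$.

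If $K'_n=H'$ and $K''_n=H''$, both curves are irreducible. Then $K_n^{\ab}$ has finite rank as an abelian group, while $H/K_n\cong\ZZ$. So $\delta_n(C)=0$.

Otherwise we may assume that $K''_n\neq H''$, exchanging the curves if both are irreducible. Then $\Gamma''_n$ is not virtually cyclic, so Lemma~\ref{lemDich} applies to $N=G'$ and $P=H'$. If $K'_n\neq H'$, it gives $\delta_n(C)=0$. If $K'_n=H'$, it gives $\delta_n(C)=\beta(G'',K''_n)$, because $H/H'\cong G''$. (This last equality is implicit in the matrix computations of \cite[Section 3]{CE}.)

If $\delta_n(C'')<\infty$, then $\beta(G'',K''_n)=0$ by Lemma~\ref{lemBeta}(1). If $\delta_n(C'')=\infty$, then $C''$ is of affine pencil type and $n<\ell(p_{f''})$, by Corollary~\ref{corShape}. In that case $K''_n$ contains the kernel of $G''\to\FF_{s''}$. Parts (2), (3) and (4) of Lemma~\ref{lemBeta} then give $s''-1\leq\beta(G'',K''_n)\leq b_1(G'')-1=s''-1$.

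By \cite[Corollary 1.4 and Theorem 4.1]{CE}, a non-constant $\Delta_C^{\multi}$ is a power of $t-1$ of degree $\delta_0(C)$. This proves the last claim.
\end{proof}

\begin{example}
Let $C$ be an arrangement of $m\geq3$ lines. By \cite[Theorem 9.15]{Suciu}, $\Delta_C^{\multi}$ is a non-zero constant unless the lines are all parallel, or all concurrent, or all but one parallel. In these three cases $\delta_n(C)$ is $\infty$, $m(m-2)$ and $m-2$ respectively, for every $n$ (\cite{EM}). By Corollary~\ref{corShape}(3), \emph{every other line arrangement has $\delta_n(C)=0$ for all $n$.}
\end{example}

Next we compute the depth. For $p\neq p_f$, the first steps only involve Betti numbers. The inequality $\ell(p)>0$ says that the image of $N_p$ in $G^{\ab}$ has rank one, that is, $b_1(\Sigma_p)=s-1$. If $s=1$, the inequality $\ell(p)>1$ says that $b_1(\widetilde\Sigma_p)=\deg\Delta_C^{\uni}$. All further steps are governed by the action of $G$ by conjugation on $V_p=P_p^{\ab}\otimes\QQ$. For $p=p_f$, this is a quotient of the monodromy representation of $\FF_\kappa$ on the first homology of the generic fiber of $g$.

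\begin{proposition}\label{propDepth}
\mbox{}
\begin{enumerate}
\item Let $1\leq j\leq\ell(p)$, and suppose that $\Sigma_p$ is not compact or that $G_r^{(j)}\neq H$. Then $\ell(p)>j$ if and only if the coinvariants of $V_p$ under $G_r^{(j)}$ vanish.
\item If $C$ is composite, $\ell(p_f)$ is the least $j\geq 0$ such that $V_{p_f}$ has a non-zero quotient on which $\FF_\kappa$ acts through a solvable group of derived length at most $j$. It is $\infty$ if there is no such $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=G_r^{(j)}$. By definition, $\ell(p)>j$ exactly when $V_p\to H_1(K;\QQ)$ is zero. Consider the exact sequence
$$
H_2(K/P_p;\QQ)\to(V_p)_K\to H_1(K;\QQ).
$$
In (1), $K\cap N_p=P_p$, so $K/P_p$ is a subgroup of $Q_p$. Either $\Sigma_p$ is not compact, or this subgroup has infinite index. In both cases it is the group of a non-compact orbifold, so it is a free product of cyclic groups. The first term of the sequence therefore vanishes, which proves (1).

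For $p=p_f$ the same argument works for $j=0$, since $G/P_p=\FF_\kappa$. By induction on $j$, if $P_p\subset G_r^{(j)}$ then $G_r^{(j)}/P_p$ is the $j$-th rational derived subgroup of $\FF_\kappa$. For a free group, this is the usual derived subgroup $\FF_\kappa^{(j)}$. This gives (2).
\end{proof}

Together with Corollary~\ref{corShape}, part (2) extends the description of the curves with $\delta_0=\infty$ in \cite[Lemma 4.4]{CE} to every level $n$.

\begin{example}\label{exFour}
Let $g=y^4+x^3-3x$ and $C=\{g^2=4\}$. The fibers $g=\pm2$ are irreducible, so $C$ is of affine pencil type. For $c\neq\pm2$, the fiber $F=\{g=c\}$ is the cyclic cover of degree $4$ of the $x$-line branched at the three roots of $x^3-3x-c$. Hence $p_f$ is a locally trivial fibration and $V_{p_f}=H_1(F;\QQ)$. The group $\FF_2$ acts through a surjection onto the braid group $B_3$.

Over $\CC$, this representation is the sum of the reduced Burau representations at $t=-1$, $i$ and $-i$ (see \cite{McMullen}), which are irreducible. The first has image $\mathrm{SL}_2(\ZZ)$, which is not solvable. The other two have as image the Shephard--Todd group $G_8$ of order $96$. Its derived series is $G_8\supset \mathrm{SL}_2(\ZZ/3)\supset Q_8\supset\{\pm1\}\supset1$, where $Q_8$ is the quaternion group. So $\ell(p_f)=4$, and
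$$
\delta_0(C)=\delta_1(C)=\delta_2(C)=\delta_3(C)=\infty,\qquad\delta_n(C)=0\ \text{ for }n\geq4.
$$
\end{example}

It remains to prove Theorem~\ref{thmReal}. The monodromy that we need is supplied by the next lemma.

\begin{lemma}\label{lemSet}
Let $\FF$ be a free group of finite rank at least $2$, and let $k\geq1$. There is a finite $\FF$-set $\Omega$ with $|\Omega|\geq2$ on which $\FF^{(k-1)}$ acts transitively and $\FF^{(k)}$ acts trivially.
\end{lemma}

\begin{proof}
For $k=1$, use a surjection $\FF\to\ZZ/2$. Suppose that $\Omega$ has been found for $k$. The image $A$ of $\FF$ in the symmetric group of $\Omega$ has derived length $k$. Choose a prime $q\nmid|A|$. By Maschke's theorem, there is a simple $(\ZZ/q)[A]$-module $E$ on which $A^{(k-1)}$ acts non-trivially. By simplicity, $[E,A^{(i)}]=E$ for $i\leq k-1$.

The space of derivations $\FF\to E$ has dimension at least $2\dim E$, so it contains a non-principal one. This derivation defines an affine action of $\FF$ on $E$ without a fixed point. Let $A_1\subset E\rtimes A$ be the image of $\FF$. The submodule $A_1\cap E$ is not zero, since a group of order prime to $q$ fixes the barycenter of any orbit. So $A_1=E\rtimes A$. By induction on $i$, we get $A_1^{(i)}=E\rtimes A^{(i)}$ for $i\leq k$. Thus $A_1^{(k)}=E$ and $A_1^{(k+1)}=1$, and the set $E$ works for $k+1$.
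\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReal}]
Let $\Sigma=\CC\setminus\{\lambda_1,\ldots,\lambda_{d+1}\}$, with the $\lambda_i$ distinct, and let $\FF=\pi_1(\Sigma)$. Take $\Omega$ as in Lemma~\ref{lemSet} if $k<\infty$, and take $\Omega$ to be a point if $k=\infty$. Put $a=|\Omega|$. Let $Y\to\Sigma$ be the unramified algebraic cover with monodromy $\Omega$. Since $\mathcal O(\Sigma)$ is a principal ideal domain, $\mathcal O(Y)$ has a basis $\varepsilon_1,\ldots,\varepsilon_a$ over it. Consider the norm
$$
h(c,v_1,\ldots,v_a)=\prod_{y\in Y,\ y\mapsto c}\big(v_1\varepsilon_1(y)+\cdots+v_a\varepsilon_a(y)\big)\in\mathcal O(\Sigma)[v_1,\ldots,v_a].
$$
After multiplying $h$ by a unit of $\mathcal O(\Sigma)$, we may assume that it is a polynomial divisible by no $c-\lambda_i$. For each $c\in\Sigma$ it is a product of $a$ independent linear forms. So $\tilde f=h\prod_i(c-\lambda_i)$ is a reduced polynomial.

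The complement $X$ of $\{\tilde f=0\}$ in $\CC^{a+1}$ is a fiber bundle over $\Sigma$ with fiber $(\CC^*)^\Omega$. Its monodromy permutes the coordinates, and $1\in\mathcal O(Y)$ gives a section. Hence $\pi_1(X)=\ZZ^\Omega\rtimes\FF$, and $\tilde f$ induces the sum of the coordinates on $\ZZ^\Omega$. Let $C$ be the section of $\{\tilde f=0\}$ by a generic affine plane. It is reducible. By Zariski's theorem of Lefschetz type (\cite[Chapter 1, \S6]{Dimca}), $G\cong\pi_1(X)$, and $\psi$ is the map induced by $\tilde f$.

Apply Lemma~\ref{lemDich} to $N=\ZZ^\Omega$. The group $G/NK_n$ maps onto $\ZZ^{d+1}$, the subgroup $P$ consists of the vectors with sum zero, and $H/P\cong\FF$. By Lemma~\ref{lemBeta}(4), $\delta_n(C)=d$ if $P\subset K_n$, and $\delta_n(C)=0$ otherwise.

If $k=\infty$, then $P=1$ and we are done. Let $k<\infty$. By transitivity, $P=[N,G]\subset G_r^{(1)}$, and $G/P\cong\ZZ\times\FF$. Suppose that $P\subset G_r^{(j)}$ for some $j\geq1$. Then $G_r^{(j)}=P\rtimes\FF^{(j)}$. So $P\subset G_r^{(j+1)}$ if and only if the coinvariants of $P\otimes\QQ$ under $\FF^{(j)}$ vanish. This happens exactly when $\FF^{(j)}$ is transitive on $\Omega$, that is, when $j\leq k-1$. Therefore $P\subset K_n=G_r^{(n+1)}$ if and only if $n<k$.
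\end{proof}

\begin{remark}
Corollary~\ref{corShape} and Theorem~\ref{thmReal} list all the sequences of finite degrees of reducible curves. Theorem~\ref{thmMain} also computes the degrees of each irreducible curve and of each curve of affine pencil type, but we have not determined at which levels the drop can occur within those two classes. For affine pencil type, the depths $1$, $4$ and $\infty$ are realized by \cite[Example 4.6]{CE}, Example~\ref{exFour} and parallel lines, respectively. We do not know whether the finite depths of such curves are bounded.
\end{remark}

\end{document}
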